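\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\N}{\mathcal N}
\newcommand{\KK}{\mathop{\pmb K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sequential Closures at an Arbitrary Rate]
{Sequential Closures of Elliptic Continued Fractions at an Arbitrary Rate of Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{limit periodic continued fractions, sequential closures, Diophantine approximation, Cauchy distribution}

\begin{abstract}
Bowman and Mc Laughlin proved that the approximants of an $l_1$ limit $1$-periodic continued fraction of elliptic type accumulate on a circle or on a finite subset of one. We replace the $l_1$ hypothesis by an arbitrary nonincreasing bound $r_n\to0$. A single number $\Omega$, formed from the bound and the rotation number, governs the outcome. For an irrational rotation number and $\sum r_n=\infty$, the possible sequential closures are precisely the continua if and only if $\Omega=0$, and they are all the nonempty compact sets if and only if $\Omega=\infty$. Rational rotation numbers are also treated. We then determine, for every bound, the possible limiting distributions of the approximants. Finally, for real elements and $nr_n$ monotone, we give a necessary and sufficient condition for the sequential closure to be always the whole real circle.
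\end{abstract}

\maketitle

\section{Introduction}

We start from the continued fraction
\[
\KK_{n=1}^\infty\frac{-1+q_n}{3/2+p_n}.
\]
If $p_n=q_n=0$, its approximants $f_n$ are dense in $\mathbb R$. If the perturbations are summable, they accumulate on a circle \cite{BM}. Suppose now only that
\[
\left(|q_n|^2+\tfrac17|4p_n+3q_n|^2\right)^{1/2}\le \sigma/n
\]
for all large $n$. We shall see that for $0<\sigma<1/2$ the limit points of $f_n$ form a connected set, and that every nonempty compact connected set arises. For $\sigma>1/2$ every nonempty compact set arises. If the elements are real and $\sigma\le1/2$, the approximants are still dense in $\mathbb R$.

It is easy to say where the number $1/2$ comes from. The first $n$ terms of the fraction distort distances by at most $O(n^\sigma)$. By Dirichlet's theorem there is a $j\le\sqrt n$ such that $j$ unperturbed terms compose to within $O(n^{-1/2})$ of the identity, and the perturbations of $j$ terms add another $O(n^{-1/2})$. So $f_{n+j}$ is within $O(n^{\sigma-1/2})$ of $f_n$, and for $\sigma<1/2$ no approximant can stray alone.

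Up to an equivalence transformation and a constant factor, the general limit $1$-periodic continued fraction of elliptic type is
\begin{equation}\label{cf}
\KK_{n=1}^\infty\frac{-1+q_n}{2\cos\phi+p_n},\qquad \phi=\pi\theta,\quad 0<\theta<1,\quad p_n,q_n\to0 .
\end{equation}
We always assume $q_n\ne1$, so that it does not terminate. Its multiplier is $\lambda=e^{2\pi i\theta}$, and $\mathbb T_\lambda$ denotes the closed group generated by $\lambda$. As in \cite{BM}, the \emph{sequential closure} $\copyright(f_n)$ is the set of limits in $\Ch$ of subsequences of $f_n$, and $f_n\asymp g_n$ means that the chordal distance $\chi(f_n,g_n)$ tends to $0$. The main theorem of \cite{BM} contains the following statement.

\begin{theoremA}[Bowman and Mc Laughlin]
If $\sum(|p_n|+|q_n|)<\infty$, there is a M\"obius map $h$ with $f_n\asymp h(\lambda^{n+1})$. In particular $\copyright(f_n)=h(\mathbb T_\lambda)$.
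\end{theoremA}

That theorem also covers loxodromic limits. There convergence holds at any rate, so the elliptic case is the one in which the $l_1$ hypothesis affects the sequential closure. To measure the perturbation, put
\[
u_n=q_n,\qquad v_n=\frac{p_n+q_n\cos\phi}{\sin\phi},\qquad \varepsilon_n=(|u_n|^2+|v_n|^2)^{1/2}.
\]
This is comparable to $|p_n|+|q_n|$.

\medskip
{\bf Definition.} A \emph{rate} is a nonincreasing sequence $r_n>0$ tending to $0$. The fraction \eqref{cf} \emph{has rate $r$} if $\varepsilon_n\le r_n$ for all large $n$. A set \emph{occurs} if it is the sequential closure of such a fraction. With $\|x\|$ denoting the distance from $x\in\mathbb C$ to $\mathbb Z$, put
\[
t_n=r_1+\dots+r_n,\qquad \Lambda_n=e^{t_n},\qquad
\ell_n=\inf_{j\ge1}\bigl(\|j\theta\|+t_{n+j}-t_n\bigr),
\]
\[
\Omega=\limsup_{n\to\infty}\Lambda_n\ell_n .
\]

Section 2 collects estimates for compositions of M\"obius maps. Section 3 contains the main results. Theorems \ref{T1} and \ref{T2} describe the sets that occur, for an arbitrary rate, and Theorem \ref{T3} does the same for limiting distributions. That section ends with a discussion of earlier work. Section 4 finds the exact extent to which the circle of Theorem A survives non-summable real perturbations.

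\medskip
{\bf Remarks and notation:}

(i) We write $e(x)=e^{2\pi ix}$ and $\Rh=\mathbb R\cup\{\infty\}$. The notation $X\ll Y$ means $X=O(Y)$, and $X\approx Y$ means $X\ll Y\ll X$. A \emph{continuum} is a nonempty compact connected set.

(ii) For irrational $\theta$, let $m_k$ be the denominators of its regular convergents. Consecutive $m_k$ are coprime, $m_{k+2}\ge2m_k$, and
\begin{equation}\label{dio}
\frac1{2m_k}<\|m_{k-1}\theta\|<\frac1{m_k},\qquad \|j\theta\|\ge\|m_{k-1}\theta\|\quad(0<j<m_k).
\end{equation}
If $\|j\theta\|<\|i\theta\|$ for all $0<i<j$, then $j$ is one of the $m_k$. The irrationality exponent of $\theta$ is $\mu=1+\limsup\log m_k/\log m_{k-1}$. See \cite{Kh}.

(iii) We have $r_{n+1}\le\ell_n\to0$. If $\Omega<\infty$, then $\sum r_{n+1}^2\ll\sum r_{n+1}/\Lambda_n<\infty$.

(iv) Every sequence of M\"obius maps has a subsequence which converges either uniformly to a M\"obius map, or to a constant locally uniformly off a single point.

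\section{Compositions of nearly elliptic maps}

Let $s_n(w)=(-1+q_n)/(2\cos\phi+p_n+w)$ and $S_n=s_1\circ\dots\circ s_n$. Regard $\mathbb C/\mathbb Z\cup\{\pm i\infty\}$ as a Riemann sphere, with the chordal metric $\chi$ of the coordinate $\cot\pi x$. Real translations are isometries. Put
\[
\psi(x)=-\cos\phi-\sin\phi\cot\pi x,\qquad H_n=S_n\circ\psi,\qquad G_n(x)=H_n(x+n\theta).
\]
Since $\psi(0)=\infty$ and $\psi(-\theta)=0$,
\begin{equation}\label{fH}
f_{n-1}=H_n(0)=G_n(-n\theta),\qquad f_n=H_n(-\theta)=G_n(-(n+1)\theta).
\end{equation}
The identity $-1/\psi(x)-2\cos\phi=\psi(x+\theta)$ gives $H_n=H_{n-1}\circ g_n^{-1}$, where
\[
g_n(x)=T_n(x+\theta),\qquad \cot\pi T_n(x)=(1-u_n)\cot\pi x+v_n .
\]
Uniformly for $|\im x|\le2$,
\begin{equation}\label{Texp}
T_n(x)=x+\frac{u_n\sin2\pi x+v_n(\cos2\pi x-1)}{2\pi}+O(\varepsilon_n^2).
\end{equation}
We write $H^\#$ for the derivative of $H$ with respect to the chordal metrics, and
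\[
D_n(j)=\Lambda_n\bigl(\|j\theta\|+t_{n+j}-t_n\bigr).
\]

\begin{lemma}\label{dist}
Let \eqref{cf} have rate $r$. For large $n$ and all $j\ge1$,
\begin{equation}\label{shadow}
f_{n+j-1}=H_n(z_j),\qquad \chi(z_j,-j\theta)\ll t_{n+j}-t_n .
\end{equation}
If $\sum r_n^2<\infty$, then $\Lambda_n^{-1}\ll H_n^\#\ll\Lambda_n$, and so
\begin{equation}\label{return}
\chi(f_{n-1},f_{n+j-1})\ll D_n(j).
\end{equation}
\end{lemma}

\begin{proof}
We have $z_j=g_{n+1}^{-1}\circ\dots\circ g_{n+j}^{-1}(0)$, and each $g_i^{-1}$ is uniformly within $O(r_i)$ of the isometry $x\mapsto x-\theta$. This gives \eqref{shadow}. With $\xi=\cot\pi x$, uniformly on the sphere,
\[
\log T_n^\#=\frac{(|\xi|^2-1)\re u_n-2\re(v_n\bar\xi)}{|\xi|^2+1}+O(\varepsilon_n^2).
\]
By the Cauchy--Schwarz inequality this has modulus at most $\varepsilon_n+O(\varepsilon_n^2)$. The chain rule finishes the proof.
\end{proof}

Fix a left-invariant Riemannian metric on the M\"obius group.

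\begin{lemma}\label{control}
(a) Every M\"obius map equals $s_1\circ s_2\circ s_3$ for suitable elements, which may be taken real if the map is real.

(b) There is $c_0>0$ with the following property. For large $n$, given $G_{n-2}$, we can make $G_n$ equal to any map within distance $c_0r_n$ of $G_{n-2}$, while keeping $\varepsilon_{n-1},\varepsilon_n\le r_n$.
\end{lemma}

\begin{proof}
(a) The maps $s_n$ are exactly those taking $\infty$ to $0$. Given $h$, choose $s_1$ with $s_1(0)\ne h(\infty)$ and $s_2$ with $s_2(0)=s_1^{-1}h(\infty)$. Then put $s_3=s_2^{-1}s_1^{-1}h$.

(b) Let $\rho(x)=x+\theta$. Then $G_{n-2}^{-1}G_n$ is conjugate, by a real translation, to
\[
(\rho^{-1}T_{n-1}^{-1}\rho)(\rho^{-2}T_n^{-1}\rho^2).
\]
The two factors range over the stabilizers of the distinct points $-\theta$ and $-2\theta$. Their Lie algebras are distinct planes in $\mathfrak{sl}_2(\mathbb C)$, so they span it. Apply the implicit function theorem.
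\end{proof}

By (a), we may prescribe $H_{n_0}$ at any one $n_0\ge3$, and the family of sets that occur is M\"obius invariant. By (b), we can move $G_n$, at even times, along any path of length $L$ between $n$ and $n'$, provided that $c_0(r_{n+2}+r_{n+4}+\dots+r_{n'})\ge L$. We can also keep it at rest. By \eqref{fH}, the even times determine all the approximants.

If the pole $x_n$ of $H_n$ is not $\pm i\infty$, we can write
\begin{equation}\label{pole}
H_n(x)=A_n+B_n\cot\pi(x-x_n).
\end{equation}

\begin{lemma}\label{step}
Let $|\im x_{n-1}|\le1$ and let $\varepsilon_n$ be small. Then
\[
x_n=g_n(x_{n-1}),\qquad B_n=B_{n-1}g_n'(x_{n-1}),\qquad A_n=A_{n-1}+O(\varepsilon_n|B_{n-1}|).
\]
Suppose that $p_n,q_n$ are real. Put $a=\re x_{n-1}+\theta$, and define $\omega_n$ by $u_n+iv_n=-\omega_ne(-a)$, so that $|\omega_n|=\varepsilon_n$.

(a) If $x_{n-1}$ is real, then $B_n/B_{n-1}=1-\re\omega_n+O(\varepsilon_n^2)$ and
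\[
x_n-x_{n-1}-\theta=\tfrac1{2\pi}\im\bigl(\omega_n(e(-a)-1)\bigr)+O(\varepsilon_n^2).
\]

(b) If $\im x_{n-1}>0$ and $\omega_n=r_n$, then $|B_n/B_{n-1}|\le e^{-r_n+O(r_n^2)}$,
\[
\re(x_n-x_{n-1})-\theta=-\tfrac{r_n}{2\pi}\sin2\pi a+O(r_n^2),
\]
and the step does not change $|B_n|/\sinh(2\pi\im x_n)$.
\end{lemma}

\begin{proof}
Compare the Laurent expansions of $H_n=H_{n-1}\circ g_n^{-1}$ at the pole, using $g_n''\ll\varepsilon_n$. This gives the first three formulas. Part (a) follows from \eqref{Texp} and its derivative. In (b), \eqref{Texp} reads
\[
T_n(x)=x-\tfrac{r_n}{2\pi}\bigl(\sin2\pi(x-a)+\sin2\pi a\bigr)+O(r_n^2),
\]
and we evaluate this and its derivative at a point where $x-a$ is purely imaginary. Lastly, $|B_n|/\sinh(2\pi\im x_n)$ is the radius of the circle $H_n(\mathbb R)$, which a real step preserves.
\end{proof}

The function $\Phi(x)=-\cos(2\pi x+\phi)/(4\pi\sin\phi)$ satisfies
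\begin{equation}\label{cob}
\Phi(x+\theta)-\Phi(x)=\tfrac1{2\pi}\sin2\pi(x+\theta).
\end{equation}
So for a real sequence with $a_n=a_{n-1}+\theta+O(r_n)$, summation by parts gives
\begin{equation}\label{abel}
\sum_{n'<n\le n''}r_n\sin2\pi(a_{n-1}+\theta)\ll r_{n'}+\sum_{n>n'}r_n^2 .
\end{equation}

\section{Limit $1$-periodic continued fractions of a given rate}

If $\sum r_n<\infty$, Theorem A shows that the sets which occur are the sets $h(\mathbb T_\lambda)$. The next two theorems deal with all other rates.

\begin{theorem}\label{T1}
Let $\theta$ be irrational, and let $r$ be a rate with $\sum r_n=\infty$.

(i) If $\Omega=0$, the sets that occur are precisely the continua in $\Ch$.

(ii) If $0<\Omega<\infty$, all continua and some disconnected sets occur, but no finite set with more than one point does.

(iii) If $\Omega=\infty$, every nonempty compact subset of $\Ch$ occurs.
\end{theorem}

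When $\lambda$ has finite order $m$, put $\Pi(h)=(h(\lambda^i))_{0\le i<m}$, and let $V\subset\Ch^m$ be the closure of the set of all $\Pi(h)$, with $h$ M\"obius. Besides these points, $V$ consists of the vectors having at least $m-1$ equal coordinates. In this case $\ell_n\approx r_{n+1}$, so $\Omega$ is zero, finite or infinite together with $\limsup\Lambda_nr_n$.

\begin{theorem}\label{T2}
Let $\lambda$ have order $m\ge2$, and let $r$ be a rate with $\sum r_n=\infty$.

(i) If $\Omega=0$, a set occurs if and only if it is the union of the $m$ coordinate projections of a continuum in $V$. In particular it has at most $m$ components, and if finite it has $1$, $2$ or $m$ points.

(ii) If $\Omega>0$, sets with more than $m$ components occur. If $\Omega=\infty$, every nonempty compact set occurs.
\end{theorem}

Two corollaries are stated before the proofs. The first shows that on the scale $\sigma/n$ all irrational numbers behave alike. The second is a formula for the sequential closure, with moving circles in place of $h(\mathbb T_\lambda)$.

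\begin{corollary}\label{C1}
Let $r_n=\sigma/n$. For every irrational $\theta$, cases (i), (ii), (iii) of Theorem \ref{T1} hold for $\sigma<1/2$, $\sigma=1/2$, $\sigma>1/2$ respectively. For rational $\theta$, $\Omega$ is zero, finite and positive, or infinite according as $\sigma<1$, $\sigma=1$, $\sigma>1$.
\end{corollary}

\begin{corollary}\label{C2}
Let $\theta$ be irrational, and let \eqref{cf} have rate $\sigma/n$ with $\sigma<1/\mu$. (For almost every $\theta$ this means $\sigma<1/2$.) Then $\copyright(f_n)$ is the set of all subsequential limits of sequences $w_n\in S_n(\Rh)$.
\end{corollary}

The restrictions in Theorem \ref{T1} come from the following lemma. It uses the theorem of Fine and Wilf \cite{FW}: a word of length at least $a+b$ with coprime periods $a$ and $b$ is constant.

\begin{lemma}\label{colour}
Let $\theta$ be irrational, $\sum r_n=\infty$ and $\Omega<D<\infty$. Let $c_n$ be a sequence such that, for all large $n$, $D_n(j)\le4D$ implies $c_n=c_{n+j}$. Then $c_n$ is eventually constant.
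\end{lemma}

\begin{proof}
Let $j(n)$ attain the infimum $\ell_n$. Since $t_n$ increases, $j(n)$ is one of the $m_k$. Since $\ell_n\to0$, we have $j(n)\to\infty$. So there are infinitely many \emph{switches}, that is, $n$ with $j(n)\ne j(n+1)$.

At a large switch $n$, let $a<J$ be these two values, and let $b\le J$ be the denominator following $a$. Put $\ell=\max(\ell_n,\ell_{n+1})$. For $i\in\{a,b\}$ and $n<n'\le n+2J$ we have
\[
\|i\theta\|\le\ell,\qquad t_{n'+i}-t_{n'}\le t_{n+1+J}-t_{n+1}\le\ell,\qquad t_{n'}-t_n\le r_{n+1}+2\ell .
\]
Hence $D_{n'}(i)\le4D$. The word $c_{n+1}\dots c_{n+2J}$ thus has the coprime periods $a$ and $b$, and is constant.

Let $n^*$ be the next switch. For $n<n'\le n^*$ we have $j(n')=j(n+1)\le J$ and $c_{n'+j(n')}=c_{n'}$. So $c$ is constant from $n+1$ to $n^*+1$. The same holds at each later switch.
\end{proof}

Disconnected sets are produced by sending single approximants far from the others.

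\begin{proposition}\label{spike}
Let $\Omega>0$, with $\theta$ rational or not. There is $R\ge0$, equal to $0$ if $\Omega=\infty$, with the following property. For any $w_j\in\Ch$ with $|w_j|>R$, there are a fraction of rate $r$ and indices $N_1<N_2<\cdots$ such that $f_{N_j-1}\asymp w_j$, while the remaining approximants satisfy $\limsup|f_n|\le R$.
\end{proposition}

\begin{proof}
Note that $t_n\to\infty$, because $\ell_n\to0$. We may assume $\sum r_n^2<\infty$. Indeed, otherwise $r_n>n^{-2/3}$ infinitely often. For such $n$ the smaller rate $\min(r_n,n^{-2/3})$ has $\Lambda_{n-1}\ell_{n-1}\ge e^{n^{1/3}-1}n^{-2/3}$, so it has $\Omega=\infty$ and can be used instead.

Put $\eta_j=2^{-j}$. Let $\Omega_j=\Omega/2$ if $\Omega$ is finite, and otherwise let $\Omega_j\to\infty$ be as specified below. In the notation \eqref{pole}, put $y_n=x_n-n\theta\in\mathbb C/\mathbb Z$. Start at a large even $n_0$ with $A_{n_0}=0$, $B_{n_0}=1/\Lambda_{n_0}$ and $y_{n_0}=i/2$.

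We use two kinds of move. A \emph{contraction} is a step as in Lemma \ref{step}(b). A \emph{glide} consists of pairs of steps from Lemma \ref{control}(b). The pair ending at the even time $n$ leaves $A$ and $B$ unchanged and moves $y$ by any amount up to $c_1r_n$, where $0<c_1\le1$ is a constant. For even $n$ put $\tau_n=c_1(r_2+r_4+\dots+r_n)$.

Stage $j$ is a run of contractions followed by a glide. Assume inductively that $\im y_n>0$ and $\|y_n\|\le4\eta_{j-1}$ during these contractions, however long they last.

Choose a very large $N^*$ with $\Lambda_{N^*}\ell\ge\Omega_j$, where $\ell=\ell_{N^*}$. The even integers $N$ with $\|N\theta\|\le\eta_j$ have bounded gaps. Let $N=N_j$ be the last one below $N^*$, and let $b$ be the last even time with $\tau_N-\tau_b\ge6\eta_{j-1}$. We take $N^*$ so large that $b$ lies beyond stage $j-1$, that $t_{N^*}-t_N\le1$, and that $\ell$, $r_b$ and $\sum_{n>b}r_n^2$ are much smaller than $\eta_j$.

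Contract until time $b$. The glide described next adds only $O(\eta_{j-1})$ to $t_n$. Since $\sum\eta_j$ and $\sum r_n^2$ converge, we get $|B_n|\ll1/\Lambda_n$ at all even times and in all contractions. The constant does not depend on our choices. In particular
\begin{equation}\label{Bsmall}
|B_b|\ll\ell/\Omega_j .
\end{equation}
Put $c_2=c_1/6$. If $\Omega_j|w_j|$ exceeds a suitable constant, there is $x^*$ with
\[
-B_b\cot\pi x^*=w_j,\qquad |x^*|\le c_2\ell/2 .
\]
We ensure this by taking $R$ large when $\Omega<\infty$, and by taking $\Omega_j$ large otherwise.

Let $y^*=x^*-N\theta$. From time $b$, glide along a straight segment to $y^*+i\ell$, arriving at the last even time with $\tau_N-\tau_n\ge\ell$. This is possible because the segment has length at most $5\eta_{j-1}$. Then make a dip,
\[
y_n=y^*+ih_n,\qquad h_n=\min(|\tau_n-\tau_N|,\ell),
\]
and stop when $h_n$ has returned to $\ell$. At that moment $\ell/2\le\im y_n\le2\ell$ and $\|y_n\|\le2\eta_j$. In later contractions $\im y_n$ decreases, and by \eqref{abel} $\re y_n$ changes by at most $\eta_j$. This continues the induction.

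It remains to estimate the approximants. For even $n$,
\[
f_{n-1}=A_n-B_n\cot\pi x_n,\qquad f_n=A_n-B_n\cot\pi(x_n+\theta).
\]
Thus $f_{N-1}=A_N+w_j$. Every other approximant in the dip equals $A_N-B_b\cot\pi(x^*+d\theta+ih_n)$, where $d\ne0$ is $n-N$ or $n-N+1$. We claim that
\begin{equation}\label{far}
\|d\theta+ih_n\|\ge c_2\ell .
\end{equation}
If $n=N$, then $d=1$ and this is clear. Otherwise $|n-N|=2s$ with $|d|\le3s$. Since $r$ is nonincreasing and $N<N^*$,
\begin{align*}
|\tau_n-\tau_N|&\ge c_1(r_{N+2}+\dots+r_{N+2s})\\
&\ge\tfrac{c_1}2(t_{N^*+2s}-t_{N^*})\ge\tfrac{c_1}3(t_{N^*+|d|}-t_{N^*}).
\end{align*}
So $\|d\theta\|+h_n\ge c_1\ell/3$ by the definition of $\ell$, which gives \eqref{far}. By \eqref{Bsmall}, these approximants are within $O(1/\Omega_j)$ of $A_N$.

Outside the dips, the approximants are within $O(|B_n|/\im y_n)$ of $A_n$. This ratio is $O(1/\Omega_j)$ at the end of stage $j$. By Lemma \ref{step}(b) it stays so during the ensuing contractions. On the next straight segment it is $O(1/\Omega_j+1/\Omega_{j+1})$.

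Finally, $A_n$ converges along even $n$, because $\sum r_n/\Lambda_{n-1}<\infty$. Translate its limit to $0$ by Lemma \ref{control}(a), and enlarge $R$ if $\Omega$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Every continuum $E$ occurs.} By chain connectedness there are points $e_i\in E$ with $\chi(e_i,e_{i+1})\to0$ and $\copyright(e_i)=E$. Choose M\"obius maps taking $\mathbb R/\mathbb Z$ to circles of radius $o(1)$ about $e_i$. Join consecutive maps by paths along which the circle stays within $o(1)$ of $e_i$. Since $\sum r_n=\infty$, we can move $G_n$ along these paths in turn. By \eqref{fH} the approximants lie on the circles, so $\copyright(f_n)=E$.

\emph{If $\Omega=0$, only continua occur.} Suppose that $\copyright(f_n)$ splits into two nonempty compact sets at positive distance. Let $c_n$ record which of them is nearer to $f_{n-1}$. By \eqref{return}, Lemma \ref{colour} applies with a small $D$. So $c_n$ is eventually constant, a contradiction.

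\emph{If $\Omega<\infty$, a finite sequential closure is a point.} No subsequence of $H_n$ can tend to a M\"obius map $H$, since by \eqref{shadow} every $H(-j\theta)$ would then be a limit point. By Remark (iv), among any four consecutive approximants of large index, at least three are close to the same point $w$ of the closure. Overlapping groups of four give the same $w$. Call an approximant \emph{exceptional} if it is close to a point of the closure other than $w$.

Every M\"obius map $H$ satisfies $\chi(Ha,Hb)^2=\chi(a,b)^2H^\#(a)H^\#(b)$, and hence
\[
\frac{\chi(Ha,Hb)}{\chi(Ha,Hc)\,\chi(Hb,Hc)}=\frac{\chi(a,b)}{H^\#(c)\,\chi(a,c)\,\chi(b,c)} .
\]
Fix $D>\Omega$ and suppose $D_n(j)\le4D$. Take $H=H_n$, $a=0$ and $b=z_j$. Take $c=z_1$ or $z_2$, chosen so that the approximant $Hc$ is not exceptional. By Lemma \ref{dist} the right side is bounded. If exactly one of $f_{n-1}$ and $f_{n+j-1}$ were exceptional, the left side would be arbitrarily large for large $n$. So Lemma \ref{colour} applies to the indicator of being exceptional. That indicator is eventually constant, hence eventually zero, and $f_n\to w$.

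\emph{The remaining assertions.} If $\Omega>0$, let $w_j$ in Proposition \ref{spike} run cyclically through a finite set in $|w|>R$. Each point of this set is isolated in $\copyright(f_n)$, which is therefore disconnected. If $\Omega=\infty$ and $E$ is compact and nonempty, we may assume $0\in E$. Choose $w_j\ne0$ with $\copyright(w_j)=E$. Then $\copyright(f_n)=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (ii) follows from Proposition \ref{spike} as above.

Let $\Omega=0$ and $F_k=(f_{km+i})_{0\le i<m}$. By Lemma \ref{dist}, the distances from $F_k$ to $V$ and to $F_{k+1}$ tend to $0$. So $\copyright(F_k)$ is a continuum in $V$, and $\copyright(f_n)$ is the union of its projections.

Conversely, let $\Gamma\subset V$ be a continuum. Choose maps $h_i$ such that $\copyright(\Pi(h_i))=\Gamma$ and consecutive $\Pi(h_i)$ are at distance $o(1)$. We claim that $h_i$ and $h_{i+1}$ can be joined by a path whose image under $\Pi$ has diameter $o(1)$. Granting this, move $G_n$, viewed as a function of $e(-x)$, along these paths, and rest for $2m$ steps at each $h_i$. By \eqref{fH} this realizes the union of the projections of $\Gamma$.

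By compactness it suffices to prove the claim near each $v\in V$. A M\"obius map corresponds to the triple of distinct values it takes at three given points, and such triples in a product of three discs or spheres form a connected set. This settles $m=2$, where the third value is unrestricted. It also settles the case where $m\ge3$ and three coordinates of $v$ are not all equal. For near such a triple the other coordinates, being fixed by cross-ratios, are continuous functions of those three.

There remains the case where all coordinates of $v$ are equal, say to $0$. The maps $h$ for which $\Pi(h)$ has finite coordinates form a connected set. Any path in this set can be shrunk by $h\mapsto sh$, $0<s\le1$. Hence the maps with all $|h(\lambda^i)|<\epsilon$ form a path connected set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Here $\Lambda_n\approx n^\sigma$, and the rational case is immediate. For irrational $\theta$, Dirichlet's theorem gives $\ell_n\ll n^{-1/2}$. If $n=m_k^2$, then $\|j\theta\|>1/(2m_k)$ for $j<m_k$, while $t_{n+j}-t_n\ge\sigma/(2m_k)$ for $j\ge m_k$. So $\ell_n\gg n^{-1/2}$ infinitely often.
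\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Clearly $f_n\in S_n(\Rh)$. Choose $\mu'>\mu$ with $\sigma<1/\mu'$. For large $n$, the largest $m_k\le n^{1-1/\mu'}$ is at least $n^{1/\mu'}$. The points $-j\theta$, $1\le j\le m_k$, come within $2/m_k$ of every point of $\mathbb R/\mathbb Z$. By Lemma \ref{dist}, each point of $S_n(\Rh)=H_n(\mathbb R)$ is therefore within $O(n^{\sigma-1/\mu'})$ of some $f_{n+j-1}$.
\end{proof}

\subsection{Distribution of approximants}

Say that \eqref{cf} has \emph{limit law} $\nu$ if $\frac1n\sum_{j\le n}\delta_{f_j}\to\nu$ weakly. For irrational $\theta$ and summable perturbations, it is shown in \cite{BM} that the limit law is a \emph{M\"obius--Cauchy law}, that is, the image of the uniform measure on the unit circle under a M\"obius map. These laws persist much longer than the circles do.

\begin{theorem}\label{T3}
Let $\theta$ be irrational and $\sum r_n=\infty$. If $\liminf nr_n<\infty$, the limit laws of fractions of rate $r$ are precisely the M\"obius--Cauchy laws and the point masses. If $nr_n\to\infty$, every Borel probability measure on $\Ch$ is such a limit law.
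\end{theorem}

\begin{proof}
M\"obius--Cauchy laws arise from fractions that are eventually unperturbed. Point masses arise from convergent fractions, which exist by Theorem \ref{T1}.

Let $\nu$ be a limit law, and suppose that $nr_n$ is bounded along a subsequence. Refine the subsequence so that $H_n$ tends, as in Remark (iv), to a M\"obius map or a constant $H$. For fixed $\epsilon>0$, the empirical measure of $f_{n+j-1}$, $1\le j\le\epsilon n$, tends to $\nu$. By \eqref{shadow} these points are $H_n(z_j)$ with $\chi(z_j,-j\theta)\ll\epsilon$. The sequence $-j\theta$ is uniformly distributed. In particular, only a proportion $O(\epsilon)$ of the $z_j$ lie within $\epsilon$ of the possible exceptional point. Letting $n\to\infty$ and then $\epsilon\to0$ shows that $\nu$ is the image of Lebesgue measure on $\mathbb R/\mathbb Z$ under $H$.

Now let $nr_n\to\infty$, and let $\nu$ be any probability measure. Choose points with $\frac1s\sum_{i\le s}\delta_{e_{s,i}}\to\nu$, and M\"obius maps $h_{s,i}$ taking $\mathbb R/\mathbb Z$ to within $1/s$ of $e_{s,i}$. Cut the integers into blocks. A block starting at $n$ consists of $s$ parts of equal even length, asymptotic to $n/s^2$, where $s=s(n)$ increases to infinity. In the $i$th part, move $G_n$ to $h_{s,i}$ and then rest.

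The move takes at most $C_s/r_{2n}$ steps, where $C_s$ depends only on the maps $h_{s',i'}$ with $s'\le s$. This is $o(n/s^2)$ if $s(n)$ grows slowly enough. The blocks then have length $o(n)$, and their empirical measures tend to $\nu$. So $\nu$ is the limit law.
\end{proof}

\subsection{Related work}

Divergence under the $l_1$ hypothesis goes back to Gill \cite{Gi} and Lorentzen \cite{Lo}. The latter paper also has a convergent example with perturbation $O(1/n)$. Tsygvintsev \cite{Ts} and Glutsyuk \cite{Gl} disproved Ramanujan's assertion that $\KK(-a_n|1)$ diverges whenever the real numbers $a_n$ tend to a limit greater than $1/4$. Glutsyuk did so for every such limit, and for rational rotation numbers he did so at any non-summable rate. These papers concern convergence, that is, closures consisting of one point. The use of two consecutive terms to generate new directions, as in Lemma \ref{control}(b), appears in \cite{Gl}.

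Asymptotic formulas beyond $l_1$ are known under further regularity assumptions, as in Kooman \cite{Ko}. In the analogous setting of Schr\"odinger operators they are known for almost every value of the spectral parameter, by Christ and Kiselev \cite{CK}. Here $\theta$ is fixed and only the size of the perturbation is restricted.

Lemma \ref{step}(a) is a form of the Pr\"ufer transformation. Choosing the perturbation according to the current phase is a standard way to produce embedded eigenvalues with $O(1/n)$ potentials; see Liu \cite{Li}. Measuring M\"obius maps by their distortion, as in Lemma \ref{dist}, follows Beardon \cite{Be}.

\section{Continued fractions with real elements}

For complex elements, Theorem \ref{T1} shows that the circle of Theorem A can be lost at every non-summable rate. Real elements behave better. Let $\N(m)$ be the least $n$ with $\Lambda_n\ge m$, or $\infty$ if there is none, and put
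\[
X_k=\frac{\N(m_k)}{m_{k-1}m_k}.
\]

\begin{theorem}\label{T4}
Let $\theta$ be irrational, and let $r$ be a rate with $nr_n$ monotone. Every real fraction \eqref{cf} of rate $r$ has sequential closure $\Rh$ if and only if
\begin{equation}\label{crit}
\sup_kX_k=\infty\qquad\text{or}\qquad\sum_k\frac{m_{k-1}}{m_k}X_k^2=\infty .
\end{equation}
If \eqref{crit} holds and such a fraction is further perturbed by complex $p_n',q_n'$ with $\sum\Lambda_n(|p_n'|+|q_n'|)<\infty$, without terminating, then the sequential closure is a circle in $\Ch$.
\end{theorem}

Taking $r_n=n^{-2}$ and $p_n=q_n=0$ recovers the circle of Theorem A.

\begin{corollary}\label{C3}
(a) For $r_n=\sigma/n$, condition \eqref{crit} holds if and only if $\sigma\le1/2$ or $\sup m_k^{1/\sigma-1}/m_{k-1}=\infty$.

(b) For $r_n=\frac1{2n}+\frac c{n\log n}$ with $c>0$, it holds if and only if $c\le1/4$ when $\theta$ is badly approximable. For almost every $\theta$, it holds if and only if $c\le1/2$.
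\end{corollary}

\begin{proof}[Proof of Theorem \ref{T4}]
If eventually $nr_n\le1/3$, then \eqref{crit} holds both for $r$ and for the larger rate $1/(3n)$. If eventually $nr_n\ge1$, it fails both for $r$ and for the smaller rate $1/n$. So we may assume that $1/4\le nr_n\le1$ for large $n$. Put $\sigma=\lim nr_n$. For $n\ge n'$ and $s\ge1$,
\begin{equation}\label{reg}
(n/n')^{1/4}\ll\Lambda_n/\Lambda_{n'}\ll n/n',\qquad s\ll\N(sm)/\N(m)\ll s^4 .
\end{equation}

\emph{Suppose that some real fraction of rate $r$ has closure other than $\Rh$.} We show that \eqref{crit} fails. By Lemma \ref{control}(a) we may assume that $|f_n|\le R$ for large $n$. The quantities in \eqref{pole} are real.

For large $n$ we have $|A_n|\le R$. Otherwise $|H_n|>R$ on an interval of length $1/2$, and by \eqref{shadow} this interval contains $z_j$ for some bounded $j$. It follows that $|B_n\cot\pi x_n|\le2R$. Let $n_0$ be large and put
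\[
L_n=\sum_{n_0<j\le n}(r_j-\re\omega_j),\qquad b_n=e^{L_n}/\Lambda_n .
\]
Then $L_n$ is nondecreasing, and $|B_n|\approx b_n$ by Lemma \ref{step}(a). Hence $\|x_n\|\ge c\min(1,b_n)$ for $n\ge n_0$, with some $c>0$.

Put $d_n=x_n-x_{n-1}-\theta=O(1/n)$. Since $\theta$ is irrational, $\liminf\|x_n\|=0$. So there is a first $n_k\ge n_0$ with $cb_{n_k}\le1/m_k$. For large $k$ we have $\|x_n\|>1/m_k$ when $n_0\le n<n_k$. Also, by \eqref{reg},
\begin{equation}\label{nk}
n_k\gg e^{L_{n_k}}\N(m_k).
\end{equation}

We claim that any $18m_k$ consecutive steps between $n_0$ and $n_k-1$ contain a run of at most $m_{k-1}$ consecutive steps with
\begin{equation}\label{run}
\Bigl|\sum d_n\Bigr|>\frac1{4m_k}.
\end{equation}
Suppose not. Write $m=m_{k-1}$ and $\gamma=\|m\theta\|$, so that each such sum is below $\gamma/2$ by \eqref{dio}. By symmetry assume $m\theta\equiv\gamma\pmod1$. The first $m$ values of $x_n$ are within $3/(2m)$ of a set of $m$ equally spaced points. So one of them lies in $[-4/m,0]$ modulo $1$. Each further $m$ steps advance it by between $\gamma/2$ and $3\gamma/2$. After at most $16m_k/m+1$ such advances it has passed $0$. So some $\|x_n\|\le3\gamma/4<1/m_k$, a contradiction.

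If $n_k\ge40m_k$, apply the claim between $n_k/2$ and $n_k$. This gives $1/m_k\ll m_{k-1}/n_k$. In any case $n_k\ll m_{k-1}m_k$, so $X_k$ is bounded by \eqref{nk}.

If $\sigma>1/2$, the $k$th term of the series in \eqref{crit} is $X_k\N(m_k)/m_k^2\ll m_k^{-\epsilon}$ for some $\epsilon>0$, and the series converges.

Now let $\sigma\le1/2$, so that $n_k\gg m_k^{3/2}$. By Lemma \ref{step}(a) and \eqref{abel}, on a run beyond $n_k/2$,
\[
\Bigl|\sum d_n\Bigr|\ll\frac1{n_k}+\sum|\omega_n-r_n| .
\]
So \eqref{run} forces $\sum|\omega_n-r_n|\gg1/m_k$. We have $|\omega_n-r_n|^2\le2r_n(r_n-\re\omega_n)$. By the Cauchy--Schwarz inequality, $L_n$ therefore grows by $\gg n_k/(m_{k-1}m_k^2)$ along the run. There are $\gg n_k/m_k$ disjoint such runs in $(n_k/2,n_k]$. With \eqref{nk} this gives
\[
\frac{m_{k-1}}{m_k}X_k^2\ll e^{-2L_{n_k}}\frac{n_k^2}{m_{k-1}m_k^3}\ll\sum_{n_k/2<n\le n_k}e^{-2L_n}(L_n-L_{n-1}).
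\]
On $(n_k/2,n_k]$ we have $b_n\approx1/m_k$, so each $n$ belongs to boundedly many of these intervals. Summing over $k$ and comparing with $\int_0^\infty e^{-2L}\,dL$ shows that the series converges. Thus \eqref{crit} fails.

\medskip
\emph{Suppose that \eqref{crit} fails.} We construct a real fraction of rate $r$ with bounded approximants. Let $\delta_n=\kappa/\Lambda_n$, and let $M_n$ be the largest denominator not exceeding $1/(8\delta_n)$. Given a large $C_1$ and a small $c_3$, both depending only on $\theta$, we can choose $\kappa>0$ so that for large $n$
\begin{equation}\label{speed}
n\delta_n\ge C_1,\qquad n\delta_n/M_n\le c_3 .
\end{equation}
Indeed, if $n/\Lambda_n$ does not tend to infinity, then $\Lambda_n\approx n$ by \eqref{reg}, and any large $\kappa$ serves. Otherwise take $\kappa$ small. If $M_n=m_{k-1}$, then $n<\N(8\kappa m_k)$, and \eqref{reg} gives
\[
\frac{n\delta_n}{M_n}\ll\frac{\N(8\kappa m_k)}{m_{k-1}m_k}\ll\kappa X_k .
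\]

Next,
\begin{equation}\label{cost}
\sum_n n\delta_n^3/M_n<\infty .
\end{equation}
For $\sigma>1/2$ this follows from \eqref{speed} and $\sum\delta_n^2<\infty$. For $\sigma\le1/2$ we have $\Lambda_N/\Lambda_n\ll(N/n)^{3/5}$ when $n\le N$, whence $\sum_{n<N}n\Lambda_n^{-3}\ll N^2\Lambda_N^{-3}$. So the terms with $M_n=m_{k-1}$ contribute $\ll\N(m_k)^2/(m_{k-1}m_k^3)$. This is the $k$th term of the convergent series in \eqref{crit}.

For $y\in[0,1]$, call $n$ \emph{close} if $\|y+n\theta\|\le\delta_n$. A given large $n$ is close for a set of $y$ of measure $2\delta_n$. By \eqref{cost} we can fix $y$ with
\begin{equation}\label{cost2}
\sum_{n\text{ close}}n\delta_n^2/M_n<\infty .
\end{equation}
By \eqref{dio}, $\|j\theta\|>4\delta_n$ for $0<|j|<M_n$. Also $M_n\le n/(8C_1)$, so $\delta_{n-M_n}\le2\delta_n$. Hence large close integers $n<n'$ satisfy $n'-n\ge M_{n'}\ge M_n$. The terms of
\[
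\zeta_j=\sum_{n\text{ close and large}}2\delta_n\max\Bigl(0,\,1-\frac{2|j-n|}{M_n}\Bigr)
\]
therefore have disjoint supports. Put $y_j=y+j\theta+\zeta_j$.

At a close $n$ we have $\|y_n\|\ge\delta_n$. Elsewhere in the support of its term, $\|y_j\|\ge4\delta_n-\delta_n-2\delta_n$. So for all large $j$, using also \eqref{speed} and \eqref{cost2},
\begin{equation}\label{model}
\|y_j\|\ge\delta_j/2,\qquad|\zeta_j-\zeta_{j-1}|\ll c_3r_j,\qquad\sum j|\zeta_j-\zeta_{j-1}|^2<\infty .
\end{equation}

We now keep $x_n=y_n-r_n\Phi(y_n)$ for all large even $n$, starting from a real $H_n$ with this pole. Given the relation at $n$, take $\omega_j=r_je^{i\eta}$ for $j=n+1,n+2$. Lemma \ref{step}(a) and \eqref{cob} give
\begin{multline*}
x_{n+2}-y_{n+2}+r_{n+2}\Phi(y_{n+2})\\
=\zeta_n-\zeta_{n+2}-\frac{r_nW}{2\pi}\eta+O\bigl(r_n\eta^2+r_n^2+r_n-r_{n+2}\bigr).
\end{multline*}
Here $W=\sum_{j=1}^2(1-\cos2\pi(y_n+j\theta))$ is bounded below by a positive constant. Since $c_3$ is small and $r_n-r_{n+2}=o(r_n)$, the intermediate value theorem gives an $\eta$ for which this vanishes, with
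\[
r_n|\eta|\ll|\zeta_{n+2}-\zeta_n|+r_n^2+r_n-r_{n+2}.
\]
The two steps increase $L_n$ by at most $r_n\eta^2$, which is summable by \eqref{model}. Hence $|B_n|\ll1/\Lambda_n$, and $A_n$ is bounded. For all large $n$ we have $x_n=y_n+O(1/n)$, so $\|x_n\|\ge\delta_n/4$ because $C_1$ is large. Thus $f_{n-1}=A_n-B_n\cot\pi x_n$ is bounded.

\medskip
For the last assertion we use the telescoping product of \cite{BM}. Identify the maps with matrices, and let $s_n'$ and $S_n'$ belong to the perturbed fraction. Then
\[
S_n'S_n^{-1}=\prod_{j=1}^n\bigl(I+S_{j-1}(s_j's_j^{-1}-I)S_{j-1}^{-1}\bigr).
\]
Condition \eqref{crit} implies $r_n\ll1/n$, so Lemma \ref{dist} gives $\|S_j\|\,\|S_j^{-1}\|\ll\Lambda_j$. The product therefore converges absolutely to an invertible $h$. The new approximants are $\asymp h(f_n)$, and their sequential closure is $h(\Rh)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
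In (a), $X_k\approx m_k^{1/\sigma-1}/m_{k-1}$. The series diverges for $\sigma\le1/2$. For $\sigma>1/2$ it converges whenever $X_k$ is bounded, as we saw above.

In (b), $X_k\approx a_k(\log m_k)^{-2c}$, where $a_k=m_k/m_{k-1}$. In both cases considered, $\log m_k\approx k$. If $a_k$ is bounded, the series is comparable to $\sum k^{-4c}$. For almost every $\theta$, the Borel--Bernstein theorem \cite{Kh} shows that $a_kk^{-2c}$ is bounded exactly when $c>1/2$. The series is then $\ll\sum k^{-2c}<\infty$.
\end{proof}

\section{Conclusion}

For an irrational rotation number and any rate, we now know exactly when all sequential closures are circles, when all are connected, and when they are arbitrary. We also know the possible limit laws.

Some questions are not settled here. In the borderline case $0<\Omega<\infty$ we have not listed all the sets that occur. Theorem \ref{T4} assumes that $nr_n$ is monotone. The critical constants are sharp for the size $\varepsilon_n$, with both $p_n$ and $q_n$ free, and they may be larger when only one of the two is allowed to vary. It would also be interesting to find the counterpart of $\Omega$ for the $(r,s)$-matrix continued fractions studied in \cite{BM}, where simultaneous approximation should enter.

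\end{document}
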